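# Hooley's problem on a square plus a product and periods of continued fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact spectral formula for weighted counts of the representations $D=b^2+4ac$ with $a,c>0$. It gives the remainder $O(D^{5/12+\varepsilon})$ in Hooley's problem. We show that the exponent of the remainder in mean square is exactly $1/4$, and that lowering $5/12$ would break the Weyl bound for quadratic twists of $\Delta$. The same remainder holds for the total period length of the continued fractions of discriminant $D$.

*2020 Mathematics Subject Classification.* 11N37, 11F37, 11A55.

## 1. Introduction

In 1958, Hooley [Ho] found an asymptotic formula for the number of ways to write $n$ as a square plus a product of two positive integers. This number is $\Upsilon(4n)$, where
$$\Upsilon(D):=\#\{(a,b,c)\in\mathbb Z^3\mid a,c>0,\ b^2+4ac=D\}=\sum_b\sigma_0\Big(\frac{D-b^2}4\Big).$$
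Here $\sigma_s(n)=\sum_{a\mid n}a^s$, and $b$ runs over the integers with $b^2<D$ and $b\equiv D \pmod 2$.

Unless stated otherwise, $D\equiv0,1\pmod 4$ is positive and not a square. Write $D=D_0r^2$ with $D_0$ fundamental, let $\chi=\chi_{D_0}$ be the Kronecker character, and put
$$L_D(s):=L(s,\chi)\sum_{\ell\mid r}\frac{\mu(\ell)\chi(\ell)}{\ell^s}\sigma_{1-2s}(r/\ell).\tag{1.1}$$
With Euler's constant $\gamma$, the main term and the remainder in Hooley's problem are
$$A(D):=\frac{\sqrt D}{\zeta(2)}\Big(L_D(1)\Big(\log D+2\gamma-2-4\frac{\zeta'(2)}{\zeta(2)}\Big)+2L_D'(1)\Big),\qquad E(D):=\Upsilon(D)-A(D).\tag{1.2}$$
A power saving was obtained about sixty years after Hooley's work.

**Theorem 1.1** (Bykovskii–Ustinov [BU]). *There is $\delta>0$ such that $E(D)\ll D^{1/2-\delta}$.*

(The main term reproduced in [Te] has leading factor $2/\zeta(2)$. The factor $1/\zeta(2)$ in (1.2) is derived in Section 3 and agrees with the averaged results quoted in [Te].)

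If $\sigma_0$ is replaced by $\sigma_k$ with $k$ odd, much more is known. For instance, Siegel's formula reads
$$\sum_b\sigma_1\Big(\frac{D-b^2}{4}\Big)=-5L_D(-1).$$
Such sums are coefficients of a theta function times an Eisenstein series, so they can be evaluated in a finite-dimensional space [Co, Za1]. This argument is not available for $k=0$, since $\sum\sigma_0(n)q^n$ is not modular. Our first result treats this case.

**Theorem 1.2.** *For every $\varepsilon>0$, we have*
$$E(D)\ll_\varepsilon D^{1/4+\varepsilon}D_0^{1/6}r^{7/64}\le D^{5/12+\varepsilon}.$$

The next result determines the order of the remainder in mean square. It also shows what any improvement of $5/12$ must achieve. Let $\Delta$ be the normalized cusp form of weight $12$. All $L$-functions have centre $1/2$.

**Theorem 1.3.**

1. *As $X\to\infty$, we have $\sum_{D\le X}E(D)^2=X^{3/2+o(1)}$.*
2. *If $E(D)\ll D^{5/12-\delta}$ for some $\delta>0$, then there is $\delta'>0$ such that $L(\frac12,\Delta\otimes\chi_{D_0})\ll D_0^{1/3-\delta'}$ for all fundamental $D_0>0$.*

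In particular, $E(D)\ll D^{1/4+\varepsilon}$ for almost all $D$, and no exponent below $1/4$ can hold for all $D$.

We give two applications. In the Farey fraction spin chain of Kleban–Özlük [KÖ], one counts the products of $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with trace $N\ge3$. Technau [Te] showed that there are $\Upsilon(N^2-4)$ of them. By Theorem 1.2, this number is $A(N^2-4)+O(N^{5/6+\varepsilon})$.

For the second application, let
$$\mathcal K(D):=\#\{(a,b,c)\in\mathbb Z_{>0}^3\mid b^2+4ac=D,\ |a-c|<b\}.$$
This counts the reduced quadratic irrationals $(b+\sqrt D)/2a$. For fundamental $D$, it is the sum of the period lengths of the continued fractions attached to the ideal classes of $\mathbb Q(\sqrt D)$.

**Theorem 1.4.** *We have*
$$\mathcal K(D)=\frac{\log2}{\zeta(2)}\sqrt D\,L_D(1)+O_\varepsilon(D^{5/12+\varepsilon}),$$
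*and the remainder is $O_\varepsilon(D^{1/4+\varepsilon})$ for almost all $D$.*

For fundamental $D$, the main term is $12\pi^{-2}\log 2$ times the product of the class number and the regulator. The main term itself follows from Duke's equidistribution theorem [Du]; the point here is the remainder.

| | $\Upsilon(D)$ | $\mathcal K(D)$ |
|---|---|---|
| exact formula | Section 3.2 | Section 5.1 |
| exponent $5/12$ for every $D$ | Section 4.1 | Section 5.2 |
| exponent $1/4$ for almost all $D$ | Section 4.1 | Section 5.2 |
| lower bound in mean square | Section 4.3 | not treated |

Poisson summation in $b$ leads to Weyl sums over the roots of $b^2\equiv D \pmod{4a}$. Duke–Friedlander–Iwaniec [DFI] bounded such sums uniformly in $D$. Andersen–Duke [AD] obtained stronger savings by combining Kuznetsov's formula, Hölder's inequality and Young's cubic moment, and we use the same combination. Those bounds treat one frequency at a time, whereas the sharp cutoff $b^2<D$ produces many frequencies. We sum all of them exactly, by introducing two complex parameters and continuing analytically. This device follows Motohashi's treatment [Mo] of the binary additive divisor problem.

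Section 2 collects the automorphic input, and Section 3 establishes the exact formula. Theorems 1.2 and 1.3 are proved in Section 4. In Section 5 we express $\mathcal K$ through $\Upsilon$ and deduce Theorem 1.4. Implied constants may depend on $\varepsilon$, whose value may change from line to line.

## 2. Forms of half-integral weight

### 2.1. The spectrum

Let $\mathcal F$ consist of the following Hecke-normalized cusp forms on $\mathrm{SL}_2(\mathbb Z)$:

- the even Maass forms, with Laplace eigenvalue $\frac14+t_f^2$, where $t_f>2$;
- the holomorphic forms of weight $2k$ with $k$ even, for which we set $it_f:=k-\frac12$.

Their Hecke eigenvalues $\lambda_f(m)$ are normalized analytically. We have $\lambda_f(m)\ll m^{7/64+\varepsilon}$ by Kim–Sarnak [Ki], and $|t_f|^{-\varepsilon}\ll L(1,\operatorname{sym}^2f)\ll|t_f|^\varepsilon$ by [HL, Iw].

We regard each $t\in\mathbb R$ as an Eisenstein series $f$, with $t_f=t$ and $\lambda_f(m)=\sum_{uv=m}(u/v)^{it}$. On $\Pi:=\mathcal F\sqcup\mathbb R$ we use the measure
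$$\int_\Pi\xi(f)\,df:=\sum_{f\in\mathcal F}\frac{\xi(f)}{L(1,\operatorname{sym}^2f)}+\frac1{2\pi}\int_{\mathbb R}\frac{\xi(t)\,dt}{|\zeta(1+2it)|^2}.$$
For $T\geq1$, the set $\Pi(T):=\{f\mid |t_f|\le T\}$ has measure $O(T^{2+\varepsilon})$.

Each $f\in\mathcal F$ corresponds to a form $F$ in Kohnen's plus space on $\Gamma_0(4)$. We scale $F$ so that its Petersson integral over $\Gamma_0(4)\backslash\mathbb H$ equals $1$. Put $e(x)=e^{2\pi ix}$. For every positive discriminant $n$, squares included, define $c_f(n)$ as follows.

- If $f$ is a Maass form, then $F=\sum_n\rho(n)W_{\operatorname{sgn}(n)/4,\,it_f/2}(4\pi|n|y)e(nx)$ has weight $\frac12$, and
$$c_f(n):=\Big(\frac{24\pi n\,L(1,\operatorname{sym}^2f)}{\cosh(\pi t_f)\,|\Gamma(\frac14+\frac{it_f}2)|^2}\Big)^{1/2}\rho(n).$$
- If $f$ is holomorphic, then $F=\sum_n\rho(n)q^n$ has weight $k+\frac12$, and
$$c_f(n):=\Big(\frac{3\,\Gamma(k+\frac12)L(1,\operatorname{sym}^2f)}{\pi^2(4\pi n)^{k-1/2}}\Big)^{1/2}\rho(n).$$
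- If $f=t\in\mathbb R$, then $c_f(n):=n^{it/2}L_n(\frac12+it)$.

For fundamental $D_0\ge1$, the formulas of Kohnen–Zagier [KZ] and Baruch–Mao [BM], together with the Hecke relations, then read
$$|c_f(D_0)|^2=L(\tfrac12,f\otimes\chi),\qquad c_f(D_0r^2)=c_f(D_0)\sum_{\ell\mid r}\frac{\mu(\ell)\chi(\ell)}{\sqrt\ell}\lambda_f(r/\ell).\tag{2.1}$$
For $f\in\mathbb R$ these follow from (1.1). Möbius inversion gives
$$\sum_{\ell\mid r}\frac{\chi(\ell)}{\sqrt\ell}\,c_f(D_0r^2/\ell^2)=c_f(D_0)\lambda_f(r).\tag{2.2}$$
We abbreviate $P_f(D):=\overline{c_f(1)}\,c_f(D)$.

### 2.2. Kuznetsov's formula

Let $\epsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. Kohnen's Kloosterman sum is
$$K_a(n,n'):=\frac{1-i}{4a}\Big(1+\Big(\frac4a\Big)\Big)\sum_{d\in(\mathbb Z/4a\mathbb Z)^\times}\Big(\frac{4a}d\Big)\epsilon_d\,e\Big(\frac{nd+n'\bar d}{4a}\Big).$$
With $z=it$ and $\phi_\pm=\frac\pi4\pm\frac{\pi z}2$, define
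$$\widehat\psi(t):=\int_0^\infty\frac{\cos\phi_-\,J_{-z}(x)-\cos\phi_+\,J_z(x)}{\sin\pi z}\,\psi(x)\frac{dx}x.\tag{2.3}$$
For $z=k-\frac12$ with $k$ even, the kernel equals $i^kJ_{k-1/2}(x)$.

The following is Proskurin's formula [Pr] for the plus space, due to Biró [Bi] and Andersen–Duke [AD], written in the normalization of Section 2.1. The Jacobi theta function does not contribute, because $D$ is not a square.

**Theorem 2.1** ([Pr, Bi, AD]). *Let $\psi\in C^4[0,\infty)$ satisfy $\psi(0)=\psi'(0)=0$ and $\psi^{(j)}(x)\ll x^{-3}$ for $j\le4$ as $x\to\infty$. For every $m\ge1$,*
$$\sum_{a\ge1}K_a(D,m^2)\,\psi\Big(\frac{\pi m\sqrt D}a\Big)=\frac\pi{\sqrt2}\int_\Pi\overline{c_f(m^2)}\,c_f(D)\,\widehat\psi(t_f)\,df.$$

For $m\in\mathbb Z$, define the Weyl sum
$$S_m(a):=\sum_{\substack{b\bmod2a\\ b^2\equiv D\ (4a)}}e\Big(\frac{mb}{2a}\Big).$$
It is even in $m$. For $m\ge1$, Kohnen's identity [Ko, Proposition 5] states that
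$$S_m(a)=\sum_{d\mid(a,m)}\sqrt{a/d}\;K_{a/d}(D,m^2/d^2).$$
Combining it with Theorem 2.1, and with (2.2) for $D_0=1$, we get
$$\sum_{a\ge1}\frac{S_m(a)}{\sqrt a}\,\psi\Big(\frac{\pi m\sqrt D}a\Big)=\frac\pi{\sqrt2}\int_\Pi\lambda_f(m)P_f(D)\widehat\psi(t_f)\,df.\tag{2.4}$$
For $m=0$ and $\Re s>1$, we have [Za2, Proposition 3]
$$Z_D(s):=\sum_{a\ge1}\frac{S_0(a)}{a^s}=\frac{\zeta(s)L_D(s)}{\zeta(2s)}.\tag{2.5}$$

### 2.3. Mean values

We need Young's hybrid form of the cubic moment of Conrey–Iwaniec [CI]. It is proved in [Yo] for odd $D_0$ and extended to even $D_0$ in [AD].

**Theorem 2.2** ([Yo, AD]). *For fundamental $D_0\ge1$ and $T\ge1$,*
$$\int_{\Pi(T)}L(\tfrac12,f\otimes\chi_{D_0})^3\,df\ll(D_0T^2)^{1+\varepsilon}.$$

By (2.1),
$$|L(\tfrac12,f)P_f(D)|\ll r^{7/64+\varepsilon}L(\tfrac12,f)^{3/2}L(\tfrac12,f\otimes\chi)^{1/2}.$$
Hence, for any measurable function $\xi$ on $\Pi$, Hölder's inequality with exponents $2,6,3$ gives
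$$\int_{\Pi(T)}|L(\tfrac12,f)P_f(D)\xi(f)|\,df\ll(DT)^\varepsilon D_0^{1/6}r^{7/64}\,T^{4/3}\Big(\int_{\Pi(T)}|\xi|^3df\Big)^{1/3}.\tag{2.6}$$
On average over $D$, the factor $D_0^{1/6}r^{7/64}$ can be removed.

**Lemma 2.3.** *For $T,Z\ge1$,*
$$\sum_{D\le Z}\int_{\Pi(T)}|L(\tfrac12,f)P_f(D)|^2df\ll T^2(Z+T)(TZ)^\varepsilon.$$

*Proof.* The integrand is $L(\frac12,f)^3|c_f(D)|^2$.

For $f=t\in[-T,T]$, Heath-Brown [HB, Theorem 2] gives $\sum_{D_0\le Z}|L(\frac12+it,\chi_{D_0})|^4\ll(ZT)^{1+\varepsilon}$. By Cauchy–Schwarz and (2.1), it follows that $\sum_{D\le Z}|c_t(D)|^2\ll(ZT^{1/2})^{1+\varepsilon}$. The fourth moment and the convexity bound give $\int_{-T}^T|\zeta(\frac12+it)|^6dt\ll T^{3/2+\varepsilon}$. So the continuous part satisfies the claim.

For the cuspidal part, Theorem 2.2 with $D_0=1$ reduces the claim to
$$\sum_{D\le Z}|c_f(D)|^2\ll(Z+|t_f|)L(1,\operatorname{sym}^2f).\tag{2.7}$$
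Put $y_0=|t_f|/(16\pi Z)$. The region $0\le x\le1$, $y\ge y_0$ meets each $\Gamma_0(4)$-orbit $O(1+1/y_0)$ times [Iw, Lemma 2.10]. So the Petersson integral of $F$ over this region is $O(1+Z/|t_f|)$. Apply Parseval's identity in $x$ and substitute $u=4\pi Dy$. By the definition of $c_f$, the bound (2.7) follows once we know that
$$\int_{|t_f|/4}^\infty u^{k-3/2}e^{-u}du\gg\Gamma(k-\tfrac12),\qquad \int_{t/4}^{t/2}W_{1/4,\,it/2}(u)^2\frac{du}{u^2}\gg\Big|\frac{\Gamma(it)}{\Gamma(\frac14+\frac{it}2)}\Big|^2,$$
in the holomorphic case and the Maass case ($t=t_f$), respectively. The first bound is clear.

For the second, write $W_{1/4,it/2}(u)=\sqrt u\,v(\log u)$. Whittaker's equation becomes $v''+pv=0$ with $p=(t^2+u-u^2)/4$. On $0<u\le t/2$ we have $p\asymp t^2$, and $\log p$ has total variation $O(1)$. The function $\mathcal E=v'^2+pv^2$ satisfies $|\mathcal E'|\le(|p'|/p)\mathcal E$. It is therefore comparable, on this range, to its limit at $u=0$, which is $t^2|\Gamma(it)/\Gamma(\frac14+\frac{it}2)|^2$.

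Let $\varphi\ge0$ be a translate of a fixed bump function, supported in $[\log\frac t4,\log\frac t2]$. Integration by parts gives
$$\int\varphi\,\mathcal E=\int\big(2p\varphi+\tfrac12\varphi''\big)v^2\ll t^2\int_{\log(t/4)}^{\log(t/2)}v^2,$$
which is the second bound. ∎

## 3. An exact formula for Hooley's sum

For $\nu,\kappa\in\mathbb C$, consider the entire function
$$\Upsilon_{\nu,\kappa}(D):=\sum_b\sigma_{-\nu}\Big(\frac{D-b^2}4\Big)\Big(1-\frac{b^2}D\Big)^\kappa .$$

### 3.1. Two gamma quotients

**Lemma 3.1.** *Let $\Re\kappa\ge10$ and $-\frac14<\Re\nu<5$, and put $\psi(x)=(x/2)^{\nu-\kappa}J_{\kappa+1/2}(x)$. For $f\in\Pi$ and $z=it_f$,*
$$\widehat\psi(t_f)=\frac{\cos(\pi\nu/2)}{2\pi}\,\Gamma(\kappa-\nu+1)\prod_\pm\frac{\Gamma(\frac14+\frac{\nu\pm z}2)}{\Gamma(\kappa+\frac54-\frac{\nu\pm z}2)}.\tag{3.1}$$
*This function is holomorphic in $\nu$, and it is $O((1+|t_f|)^{-12})$ locally uniformly in $\nu$ and $\kappa$.*

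*Proof.* The Weber–Schafheitlin integral [Wa, §13.41] gives
$$\int_0^\infty\psi(x)J_z(x)\frac{dx}x=\frac{\Gamma(\kappa-\nu+1)\,\Gamma(\frac14+\frac{\nu+z}2)}{2\,\Gamma(\frac34+\frac{z-\nu}2)\prod_\pm\Gamma(\kappa+\frac54-\frac{\nu\pm z}2)}.$$
By the reflection formula,
$$\frac1{\Gamma(\frac34+\frac{z-\nu}2)}=\frac1\pi\,\Gamma\Big(\frac14+\frac{\nu-z}2\Big)\sin\Big(\phi_-+\frac{\pi\nu}2\Big).$$
Now (3.1) follows from (2.3) and the identity
$$\cos\phi_-\sin\Big(\phi_++\frac{\pi\nu}2\Big)-\cos\phi_+\sin\Big(\phi_-+\frac{\pi\nu}2\Big)=\sin(\pi z)\cos\frac{\pi\nu}2.$$
For holomorphic $f$ only $J_z$ occurs in (2.3), so the apparent poles of (3.1) are removable. Stirling's formula, after reflection in the holomorphic case, gives the bound $O((1+|t_f|)^{-2-2\Re(\kappa-\nu)})$. ∎

At $\nu=0$, the function $\pi\Gamma(\kappa+1)\widehat\psi(t)$ equals
$$h_\kappa(t):=\frac{\Gamma(\kappa+1)^2}2\prod_\pm\frac{\Gamma(\frac14\pm\frac{it}2)}{\Gamma(\kappa+\frac54\pm\frac{it}2)}.$$
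This is holomorphic for $\Re\kappa>-1$, and $h_0(t)=2/(\frac14+t^2)$.

**Lemma 3.2.** *Let $\kappa=\sigma+iv$, with $\sigma$ in a compact subset of $[-\frac12,\infty)$. There is a constant $C$ such that, for all $f\in\Pi$,*
$$h_\kappa(t_f)\ll(1+|v|)^C(1+|t_f|)^{-2-2\sigma}.$$

*Proof.* For real $t$, Stirling's formula gives
$$|h_\kappa(t)|\asymp e^{-\pi\min(|v|,|t|/2)}\frac{(1+|v|)^{2\sigma+1}}{(1+|t|)^{1/2}}\prod_\pm\big(1+|v\pm t/2|\big)^{-\sigma-3/4}.$$
The claim follows from $1+|t|\ll(1+|v|)(1+|v\pm t/2|)$.

For $f$ of weight $4j$, the reflection formula gives
$$h_\kappa(t_f)=-\frac{\Gamma(\kappa+1)^2\cos\pi\kappa}2\cdot\frac{\Gamma(j)}{\Gamma(j+\frac12)}\cdot\frac{\Gamma(j-\kappa-\frac12)}{\Gamma(j+\kappa+1)}.$$
If $j>\sigma+1$, the three factors are $O((1+|v|)^{2\sigma+1})$, $O(j^{-1/2})$ and $O(j^{-2\sigma-3/2})$. For the finitely many other $j$, apply Stirling's formula to the definition of $h_\kappa$. ∎

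### 3.2. The weighted sum

Put
$$g_D(x):=\lim_{\nu\to0}\big(Z_D(1+\nu)+x^{-\nu}Z_D(1-\nu)\big)=\frac{L_D(1)\big(\log x+2\gamma-4\frac{\zeta'(2)}{\zeta(2)}\big)+2L_D'(1)}{\zeta(2)}.$$

**Theorem 3.3.** *For $\Re\kappa>0$, we have the absolutely convergent expansion*
$$\Upsilon_{0,\kappa}(D)=\frac{\sqrt D}2\int_{-1}^1(1-u^2)^\kappa\,g_D\Big(\frac{D(1-u^2)}4\Big)du+D^{1/4}\int_\Pi L(\tfrac12,f)P_f(D)h_\kappa(t_f)\,df.$$

*Proof.* By (2.6) and Lemma 3.2, the right-hand side converges absolutely and is holomorphic for $\Re\kappa>0$. So we may assume $\Re\kappa\ge10$.

First let $4<\Re\nu<5$. Open the divisor function and apply Poisson summation to $b$ in each class modulo $2a$. With $x=\pi m\sqrt D/a$, this gives
$$\Upsilon_{\nu,\kappa}(D)=\frac{\sqrt D}2\sum_{a\ge1}\sum_{m\in\mathbb Z}\frac{S_m(a)}{a^{1+\nu}}\int_{-1}^1(1-u^2)^\kappa e^{-ixu}du.$$
The integral is $O((1+|x|)^{-2})$ and $|S_m(a)|\le S_0(a)$, so the double sum converges absolutely. For $m=0$, the integral is
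$$B(\kappa):=\frac{\sqrt\pi\,\Gamma(\kappa+1)}{\Gamma(\kappa+\frac32)}.$$
For $m>0$, it is $\sqrt\pi\,\Gamma(\kappa+1)(x/2)^{-\kappa-1/2}J_{\kappa+1/2}(x)$. With $\psi$ as in Lemma 3.1, the terms $m\ne0$ therefore add up to
$$\sqrt{\pi D}\,\Gamma(\kappa+1)\sum_{m\ge1}\Big(\frac{\pi m\sqrt D}2\Big)^{-\nu-1/2}\sum_{a\ge1}\frac{S_m(a)}{\sqrt a}\,\psi\Big(\frac{\pi m\sqrt D}a\Big).$$
The function $\psi$ satisfies the hypotheses of Theorem 2.1. Applying (2.4) and (2.5) and summing over $m$, we obtain
$$\begin{aligned}\Upsilon_{\nu,\kappa}(D)={}&\frac{\sqrt D}2B(\kappa)Z_D(1+\nu)\\&+\pi\Gamma(\kappa+1)D^{1/4}\Big(\frac{\pi\sqrt D}2\Big)^{-\nu}\int_\Pi L(\tfrac12+\nu,f)P_f(D)\widehat\psi(t_f)\,df.\end{aligned}\tag{3.2}$$

Next we continue (3.2) to $\nu=0$. By Lemma 3.1 and the convexity bounds, the cuspidal part is holomorphic for $-\frac14<\Re\nu<5$. The continuous part of the integral is $\frac1{2\pi i}\int_{(0)}G(z)\,dz$, where
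$$G(z)=\frac{\zeta(\frac12+\nu+z)\zeta(\frac12+\nu-z)}{\zeta(1+2z)\zeta(1-2z)}\,\zeta(\tfrac12-z)D^{z/2}L_D(\tfrac12+z)\,\widehat\psi(-iz)$$
and $\widehat\psi$ is given by (3.1). The functional equations of $\zeta$ and $L_D$ show that $G$ is even.

This integral is holomorphic in $\nu$ off the line $\Re\nu=\frac12$. When $\nu$ crosses that line at a non-real point, the two poles $z=\pm(\frac12-\nu)$ cross the path. Since $\zeta(1\pm2z)$ has no zeros on the path, we can deform it locally. Hence the continuation to $\Re\nu<\frac12$ is the same integral plus
$$2\operatorname*{Res}_{z=1/2-\nu}G(z)=\frac{\zeta(\nu)D^{1/4-\nu/2}L_D(1-\nu)}{\zeta(2-2\nu)}\cdot\frac{\cos(\pi\nu/2)\,\Gamma(\nu)\,B(\kappa-\nu)}{\pi\,\Gamma(\kappa+1)}.$$
Since $\zeta(1-\nu)=2(2\pi)^{-\nu}\cos(\pi\nu/2)\Gamma(\nu)\zeta(\nu)$, this term contributes
$$\frac{\sqrt D}2\Big(\frac D4\Big)^{-\nu}B(\kappa-\nu)Z_D(1-\nu)$$
to (3.2). Together with the first term of (3.2), it gives
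$$\frac{\sqrt D}2\int_{-1}^1(1-u^2)^\kappa\Big(Z_D(1+\nu)+\Big(\frac{D(1-u^2)}4\Big)^{-\nu}Z_D(1-\nu)\Big)du.$$
Letting $\nu\to0$ proves the theorem. ∎

### 3.3. Removing the weight

Fix a smooth function $V$ with $V=0$ on $[0,1]$ and $V=1$ on $[4,\infty)$. The function $\widetilde V(\kappa)=\int V'(y)y^{-\kappa}dy$ is entire, decays rapidly in vertical strips, and satisfies $\widetilde V(0)=1$. For $Y\ge1$ and $\sigma>0$, put
$$H_Y(t):=\frac1{2\pi i}\int_{(\sigma)}h_\kappa(t)\,\widetilde V(\kappa)\,Y^\kappa\frac{d\kappa}\kappa.$$
By Lemma 3.2, this does not depend on $\sigma$, and
$$H_Y(t_f)\ll_\sigma Y^\sigma(1+|t_f|)^{-2-2\sigma}\quad\text{for every }\sigma>0.\tag{3.3}$$
Moving the line to $\Re\kappa=-\frac12$ also gives
$$H_Y(t_\Delta)=h_0(t_\Delta)+O(Y^{-1/2})=-\tfrac1{15}+O(Y^{-1/2}).\tag{3.4}$$
For a function $\xi$ on $\Pi$, define
$$I_Y(D;\xi):=\int_\Pi L(\tfrac12,f)P_f(D)H_Y(t_f)\xi(f)\,df.$$
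We also put $E^*(D):=D^{-1/4}E(D)$.

**Corollary 3.4.** *Uniformly for $Y\ge D$, we have $E^*(D)=I_Y(D;1)+O(D^{-1/4})$.*

*Proof.* Integrate Theorem 3.3 against $\widetilde V(\kappa)Y^\kappa\,d\kappa/(2\pi i\kappa)$ on the line $\Re\kappa=1$. By Mellin inversion, this replaces $(1-u^2)^\kappa$ by $V(Y(1-u^2))$.

On the left-hand side, $D-b^2\ge4$ implies $V(Y(1-b^2/D))=1$, so we get $\Upsilon(D)$. In the first term on the right, we have $L_D(1),L_D'(1)\ll D^\varepsilon$. Replacing $V$ by $1$ there costs $O(D^{1/2+\varepsilon}Y^{-1}\log Y)=O(1)$. Since $\frac12\int_{-1}^1\log(1-u^2)\,du=\log4-2$, the resulting integral is $A(D)$. ∎

## 4. Proofs of Theorem 1.2 and Theorem 1.3 via the exact formula

### 4.1. Upper bounds

We say that $\xi$ has *size* $N$ if $\int_{\Pi(T)}|\xi|^3df\ll_\varepsilon N^3T^{2+\varepsilon}$ for all $T\ge1$. The constant function $1$ has size $1$.

**Proposition 4.1.** *Suppose that $\xi$ has size $N$.*

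1. *If $D\le Y$, then $I_Y(D;\xi)\ll NY^\varepsilon D_0^{1/6}r^{7/64}$.*
2. *If $Y^{1/2}\le Z\le Y$, then $\sum_{D\le Z}|I_Y(D;\xi)|^2\ll N^2Y^\varepsilon Z$.*

*Proof.* Split $\Pi$ into the blocks $T\le1+|t_f|<2T$, where $T=1,2,4,\dots$. Let $I^{(T)}(D)$ be the contribution of one block. By (2.6) and (3.3),
$$I^{(T)}(D)\ll N(Y/T^2)^\sigma(DT)^\varepsilon D_0^{1/6}r^{7/64}.$$
Taking $\sigma=\varepsilon$ and summing over $T$ proves (1).

By Hölder's inequality, $\int_{\Pi(2T)}|\xi|^2df\ll N^2T^{2+\varepsilon}$. Hence Cauchy–Schwarz, Lemma 2.3 and (3.3) give
$$\sum_{D\le Z}|I^{(T)}(D)|^2\ll N^2(Y/T^2)^{2\sigma}(Z+T)(TZ)^\varepsilon.$$
Take $\sigma=\varepsilon$ if $T\le Z$, and $\sigma=1$ if $T>Z$. Since $Y\le Z^2$, Minkowski's inequality proves (2). ∎

Now take $\xi=1$ and use Corollary 3.4. Part (1) with $Y=D$ proves Theorem 1.2. Part (2) with $Y=Z=X$ gives
$$\sum_{D\le X}E^*(D)^2\ll X^{1+\varepsilon},\tag{4.1}$$
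which implies the upper bound in Theorem 1.3 (1).

### 4.2. Isolating one cusp form

To bound $E$ from below, we single out the term $f=\Delta$ by a short average over $r$. Fix a nonzero smooth function $w\ge0$ supported in $[1,2]$. For large $R$, put
$$x_r:=\lambda_\Delta(r)w(r/R),\qquad\Sigma(f):=\sum_rx_r\lambda_f(r).$$
By Deligne's bound, $x_r\ll R^\varepsilon$. Let $\xi_R(f):=\Sigma(f)$ for $f\ne\Delta$, and let $\xi_R(\Delta):=0$.

**Lemma 4.2.** *We have $\Sigma(\Delta)\asymp R$. There is an absolute constant $\eta>0$ such that $\xi_R$ has size $R^{1-\eta}$.*

*Proof.* The series $\sum_r\lambda_\Delta(r)\lambda_f(r)r^{-s}$ equals $L(s,\Delta\times f)/\zeta(2s)$. It is holomorphic for $\Re s\ge\frac34$, except for a simple pole at $s=1$ when $f=\Delta$. Away from that pole, it is polynomially bounded in $s$ and $t_f$. Mellin inversion gives the first claim, and also
$$\xi_R(f)\ll R^{3/4}(1+|t_f|)^C$$
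for an absolute $C\ge1$. If $T\le R^{1/(8C)}$, then $\xi_R\ll R^{7/8}$ on $\Pi(T)$, which suffices.

For larger $T$, we use the spectral large sieve [DI, Theorem 2]:
$$\int_{\Pi(T)}|\Sigma(f)|^2df\ll(RT)^\varepsilon(T^2+R)\sum_r|x_r|^2.$$
The Rankin–Selberg bound $\sum_{r\le2R}\lambda_f(r)^2\ll R(RT)^\varepsilon$ (see [Iw]) shows that $\Sigma(f)\ll R(RT)^\varepsilon$ on $\Pi(T)$. Therefore
$$\int_{\Pi(T)}|\xi_R|^3df\ll(RT)^\varepsilon\,T^2R^3\,(R^{-1}+T^{-2}).$$
The last factor is $O(R^{-1/(4C)})$, and the lemma follows. ∎

For fundamental $D_0>1$, define
$$U(D_0):=\sum_rx_r\sum_{\ell\mid r}\frac{\chi(\ell)}{\sqrt\ell}\,E^*(D_0r^2/\ell^2).$$
Writing $r=\ell s$ and summing trivially over $\ell$, we get
$$U(D_0)\ll R^{1/2+\varepsilon}\sum_{s\le2R}\frac{|E^*(D_0s^2)|}{\sqrt s}.\tag{4.2}$$
On the other hand, suppose that $4D_0R^2\le X$. Then Corollary 3.4 with $Y=X$ and (2.2) give
$$U(D_0)=\beta\,c_\Delta(D_0)+I_X(D_0;\xi_R)+O(R^{1+\varepsilon}D_0^{-1/4}),\tag{4.3}$$
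where
$$\beta=\frac{L(\frac12,\Delta)\,\overline{c_\Delta(1)}\,H_X(t_\Delta)\,\Sigma(\Delta)}{L(1,\operatorname{sym}^2\Delta)}.$$
Since $\Delta(iy)>0$ for all $y>0$, we have $L(\frac12,\Delta)>0$. Thus $|\beta|\asymp R$ by (2.1), (3.4) and Lemma 4.2.

### 4.3. Proof of the lower bound (Theorem 1.3 (1))

Fix $0<\delta<\frac18$, and put $R=X^\delta$ and $Z=X/(4R^2)$. By the mean value theorem of Kohnen–Zagier [KZ],
$$\sum_{1<D_0\le Z}|c_\Delta(D_0)|^2=\sum_{1<D_0\le Z}L(\tfrac12,\Delta\otimes\chi_{D_0})\gg Z.$$
Take $\ell^2$-norms in (4.3) over fundamental $1<D_0\le Z$. The first term has norm $\gg RZ^{1/2}$. The second has norm $O(X^\varepsilon R^{1-\eta}Z^{1/2})$, by Proposition 4.1 (2) and Lemma 4.2. The third has norm $O(R^{1+\varepsilon}Z^{1/4})$. Choosing $\varepsilon$ small in terms of $\delta\eta$, we obtain
$$\sum_{1<D_0\le Z}|U(D_0)|^2\gg R^2Z.$$

By (4.2) and Cauchy–Schwarz, $|U(D_0)|^2\ll R^{1+\varepsilon}\sum_{s\le2R}E^*(D_0s^2)^2$. The numbers $D_0s^2$ are distinct and at most $X$, so
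$$\sum_{D\le X}E^*(D)^2\gg R^{1-\varepsilon}Z\gg X^{1-2\delta}.$$
By (4.1), the terms with $D\le X^{1-3\delta}$ are negligible here. Hence $\sum_{D\le X}E(D)^2\gg_\delta X^{3/2-7\delta/2}$. Since $\delta$ can be taken arbitrarily small, Theorem 1.3 (1) follows. ∎

### 4.4. Proof of the converse (Theorem 1.3 (2))

We may assume that $\delta<\frac16$ and that $D_0$ is large. Put $R=D_0^\delta$ and $X=4D_0R^2$. The hypothesis and (4.2) give
$$U(D_0)\ll R^{1+\varepsilon}X^{1/6-\delta}\ll R^{1+\varepsilon}D_0^{1/6-2\delta/3}.$$
By (4.3), Proposition 4.1 (1) and Lemma 4.2, it follows that
$$c_\Delta(D_0)\ll D_0^{1/6+\varepsilon}\big(D_0^{-2\delta/3}+D_0^{-\delta\eta}\big).$$
Squaring and using (2.1) proves the claim. ∎

## 5. Reduced quadratic irrationals

### 5.1. An identity for $\mathcal K(D)$

In this section, a term indexed by $D/4$ is zero unless $D/4$ is a discriminant.

**Proposition 5.1.** *We have*
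$$2\mathcal K(D)=\Upsilon(4D)+\Big(\Big(\frac D2\Big)-3\Big)\Upsilon(D)+2\Upsilon(D/4).$$

For example, $\Upsilon(48)=22$ and $\Upsilon(12)=6$ give $\mathcal K(12)=2$, the period length of $\sqrt3$.

*Proof.* Let $Q=[a,b,c]$ run over all integral binary quadratic forms of discriminant $D$. Then $\Upsilon(D)$ counts those with $Q(1,0)>0>Q(0,1)$. Let $\Upsilon'$ count those with $Q(1,1)>0>Q(1,-1)$.

The vectors $v_1=(1,0)$, $v_2=(1,1)$, $v_3=(0,1)$, $v_4=(-1,1)$ lie in cyclic order on $\mathbb P^1(\mathbb R)$. Since $D$ is not a square, $Q(v_i)\ne0$. Put $\delta_{ij}=1$ if $Q(v_i)Q(v_j)<0$, and $\delta_{ij}=0$ otherwise. The form $Q$ changes sign only twice on $\mathbb P^1(\mathbb R)$, so the four signs cannot alternate. Checking the remaining patterns gives
$$\delta_{13}\delta_{24}=\delta_{13}+\delta_{24}-\tfrac12(\delta_{12}+\delta_{23}+\delta_{34}+\delta_{41}).$$
(This is the familiar description of a box of geodesics by crossing numbers.)

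Now sum over $Q$. The left-hand side counts the forms with $ac<0$ and $|a+c|<|b|$, so it gives $4\mathcal K(D)$. The term $\delta_{24}$ gives $2\Upsilon'$. Each of the other five pairs is a basis of $\mathbb Z^2$ and gives $2\Upsilon(D)$. Hence
$$2\mathcal K(D)=\Upsilon'-\Upsilon(D).\tag{5.1}$$

To evaluate $\Upsilon'$, let $Q'=[a',2b',c']$ run over the forms of discriminant $4D$ with $a'>0>c'$. For $i=1,2,3$, the form $Q'$ is integer-valued on $\mathbb Z^2+\frac12\mathbb Zv_i$ if and only if $4\mid Q'(v_i)$. In that case it has discriminant $D$ on this lattice. Choosing bases, we see that the number of such $Q'$ is $\Upsilon(D)$ for $i=1,3$ and $\Upsilon'$ for $i=2$. So
$$\Upsilon'+2\Upsilon(D)=\sum_{Q'}n(Q'),\qquad n(Q'):=\#\{i\le3\mid 4\text{ divides }Q'(v_i)\}.$$
The value $Q'(v)$ modulo $4$ depends only on $v$ modulo $2$. Thus $n(Q')$ is invariant under $\mathrm{GL}_2(\mathbb Z)$. There are two cases.

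- If $Q'\not\equiv0\pmod2$, then exactly one $Q'(v_i)$ is even. After a change of basis, $a'$ is even and $c'$ is odd. Then $b'\equiv D\pmod 2$, so $a'c'=b'^2-D\equiv0\pmod4$. Hence $n(Q')=1$.
- If $Q'=2Q$, then $Q$ has discriminant $D$, and $n(Q')$ is the number of zeros of $Q$ on $\mathbb P^1(\mathbb F_2)$. This is $1+(\frac D2)$ if $Q\not\equiv0\pmod2$, and $3$ otherwise.

Therefore
$$\Upsilon'+2\Upsilon(D)=\Upsilon(4D)+\Big(\frac D2\Big)\Upsilon(D)+2\Upsilon(D/4).$$
Together with (5.1), this proves the proposition. ∎

### 5.2. Proof of Theorem 1.4

Put $\mathcal L_D(s):=D^{s/2}L_D(s)$. Then (1.2) can be written as
$$A(D)=\frac2{\zeta(2)}\big(\mathcal L_D'(1)+c_0\mathcal L_D(1)\big)$$
with an absolute constant $c_0$. The Euler factor at $2$ in (1.1) gives
$$\mathcal L_{4D}(s)+\Big(\Big(\frac D2\Big)-3\Big)\mathcal L_D(s)+2\mathcal L_{D/4}(s)=(2^s+2^{1-s}-3)\,\mathcal L_D(s).$$
The factor $2^s+2^{1-s}-3$ vanishes at $s=1$, and its derivative there is $\log2$. Hence Proposition 5.1 becomes
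$$\mathcal K(D)-\frac{\log2}{\zeta(2)}\sqrt D\,L_D(1)=\frac12E(4D)+\frac12\Big(\Big(\frac D2\Big)-3\Big)E(D)+E(D/4).$$
Theorem 1.4 now follows from Theorem 1.2 and (4.1). ∎

### 5.3. Remark on Theorem 1.2 and Theorem 1.3

We have not proved the bound $E(D)\ll D^{1/4+\varepsilon}$ for every $D$. By Corollary 3.4, (2.1) and (3.3), it follows for fundamental $D$ from the Lindelöf hypothesis for $L(\frac12,f)$ and $L(\frac12,f\otimes\chi_{D_0})$. It follows for all $D$ if the Ramanujan conjecture is assumed as well.

Some input of this kind is unavoidable. By Theorem 1.3 (2), any exponent below $5/12$ would improve the Weyl bound of Conrey–Iwaniec for all positive quadratic twists of $\Delta$, and we know of no such improvement.

## References

[AD] N. Andersen and W. Duke, *Modular invariants for real quadratic fields and Kloosterman sums*, Algebra Number Theory 14 (2020).

[BM] E. M. Baruch and Z. Mao, *A generalized Kohnen–Zagier formula for Maass forms*, J. London Math. Soc. 82 (2010).

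[Bi] A. Biró, *Cycle integrals of Maass forms of weight 0 and Fourier coefficients of Maass forms of weight 1/2*, Acta Arith. 94 (2000).

[BU] V. A. Bykovskii and A. V. Ustinov, *On Hooley's problem on the representation of a number as the sum of a square and a product*, Dokl. Math. 99 (2019).

[Co] H. Cohen, *Sums involving the values at negative integers of L-functions of quadratic characters*, Math. Ann. 217 (1975).

[CI] J. B. Conrey and H. Iwaniec, *The cubic moment of central values of automorphic L-functions*, Ann. of Math. 151 (2000).

[DI] J.-M. Deshouillers and H. Iwaniec, *Kloosterman sums and Fourier coefficients of cusp forms*, Invent. Math. 70 (1982).

[Du] W. Duke, *Hyperbolic distribution problems and half-integral weight Maass forms*, Invent. Math. 92 (1988).

[DFI] W. Duke, J. B. Friedlander and H. Iwaniec, *Weyl sums for quadratic roots*, Int. Math. Res. Not. (2012).

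[HB] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995).

[HL] J. Hoffstein and P. Lockhart, *Coefficients of Maass forms and the Siegel zero*, Ann. of Math. 140 (1994).

[Ho] C. Hooley, *On the representation of a number as the sum of a square and a product*, Math. Z. 69 (1958).

[Iw] H. Iwaniec, *Spectral methods of automorphic forms*, 2nd ed., Amer. Math. Soc., 2002.

[Ki] H. Kim, *Functoriality for the exterior square of GL₄ and the symmetric fourth of GL₂*, with Appendix 2 by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003).

[KÖ] P. Kleban and A. E. Özlük, *A Farey fraction spin chain*, Comm. Math. Phys. 203 (1999).

[Ko] W. Kohnen, *Fourier coefficients of modular forms of half-integral weight*, Math. Ann. 271 (1985).

[KZ] W. Kohnen and D. Zagier, *Values of L-series of modular forms at the center of the critical strip*, Invent. Math. 64 (1981).

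[Mo] Y. Motohashi, *The binary additive divisor problem*, Ann. Sci. École Norm. Sup. 27 (1994).

[Pr] N. V. Proskurin, *On general Kloosterman sums*, J. Math. Sci. 129 (2005).

[Te] M. Technau, *Remark on the Farey fraction spin chain*, arXiv:2304.08143.

[Wa] G. N. Watson, *A treatise on the theory of Bessel functions*, 2nd ed., Cambridge Univ. Press, 1944.

[Yo] M. P. Young, *Weyl-type hybrid subconvexity bounds for twisted L-functions and Heegner points on shrinking sets*, J. Eur. Math. Soc. 19 (2017).

[Za1] D. Zagier, *On the values at negative integers of the zeta-function of a real quadratic field*, Enseign. Math. 22 (1976).

[Za2] D. Zagier, *Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields*, Lecture Notes in Math. 627, Springer, 1977.
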